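\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=30mm]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\ZFCm}{\mathsf{ZFC}^{-}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Fn}{\operatorname{Fn}}
\newcommand{\Sig}{\mathbf{\Sigma}}
\newcommand{\Pil}{\mathbf{\Pi}}
\newcommand{\Del}{\mathbf{\Delta}}
\newcommand{\R}{\mathbb{R}}
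\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\forces}{\Vdash}

\title{A Short Construction of $\Sigma^1_3$-Separation\\
with a $\Delta^1_3$ Well-Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hoffelner's theorem that boldface and lightface
$\Sigma^1_3$-separation can be forced over $L$, without collapsing
cardinals, together with $\CH$ and a parameter-free $\Delta^1_3$
well-order of the reals. We use one finite support iteration of
restricted Hechler forcings over $L$ itself, and need no Suslin trees,
coding areas or localization. The same proof allows the continuum to be
any uncountable regular cardinal, which answers a question of Hoffelner.
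\end{abstract}

\section{Introduction}

By a theorem of Lusin, two disjoint analytic sets can be separated by a
Borel set. It is a classical problem to decide which higher levels of the
projective hierarchy behave in the same way.

\begin{definition}
A set $D$ \emph{separates} $A_0$ from $A_1$ if
$A_0\subseteq D\subseteq\R\setminus A_1$. For a pointclass $\Gamma$,
\emph{$\Gamma$-separation} is the statement that any two disjoint sets of
reals in $\Gamma$ are separated by some $D$ such that both $D$ and
$\R\setminus D$ belong to $\Gamma$.
\end{definition}

We consider this property for the boldface class $\Sig^1_3$, where real
parameters are allowed, and for the lightface class $\Sigma^1_3$, where
they are not. Both versions fail in $L$ \cite{Addison} and follow from
projective determinacy \cite{Moschovakis}. The problem of obtaining
$\Sig^1_3$-separation by forcing appears in Mathias' list
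\cite[Problem~3029]{Mathias}. Harrington announced a solution in
unpublished work; see \cite{KL}, where a version for sets of integers is
proved in full. For sets of reals, the problem was solved by Hoffelner
\cite{HoSep}. He went on to make $\Pil^1_3$-reduction fail in such a model
\cite{HoFailRed} and, recently, to force separation for all classes
$\Sigma^1_n(a)$, $n\geq3$, at once \cite{HoGlobal}. In \cite{HoWO} he
combined separation at the third level with a $\Delta^1_3$ well-order of
the reals, and in \cite{HoPiSide} he lifted the boldface part of this
result to inner models with Woodin cardinals.

The purpose of this paper is to give a simpler proof of the main theorem
of \cite{HoWO}. We prove it in the following form.

\begin{theorem}\label{thm:main}
Let $\kappa$ be an uncountable regular cardinal of $L$. Then $L$ has a
ccc, hence cardinal-preserving, forcing extension with these properties.
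\begin{enumerate}[label=(\arabic*)]
\item $2^{\aleph_0}=\kappa$.
\item Boldface $\Sig^1_3$-separation holds.
\item Lightface $\Sigma^1_3$-separation holds.
\item The reals have a well-order which is $\Delta^1_3$ without
parameters.
\end{enumerate}
\end{theorem}

The case $\kappa=\omega_1$ is \cite[Theorem~1.2]{HoWO}. Larger values of
$\kappa$ require no additional argument, and they answer
\cite[Question~7.3]{HoWO}. The consequences drawn in \cite{HoWO} carry
over; for the notions involved see \cite[4B and~5A]{Moschovakis}.

\begin{corollary}\label{cor:main}
The models of Theorem~\ref{thm:main} satisfy neither $\Pil^1_3$-reduction
nor $\Pil^1_3$-uniformization, and none of their $\Del^1_3$ well-orders
of the reals is good.
\end{corollary}

We keep Hoffelner's overall plan \cite{HoSep,HoFailRed,HoWO}. There is a
$\Sigma^1_3$ formula which holds of just those reals that we decide to
code. Given two $\Sig^1_3$ sets, we try to force them to intersect. If this
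is impossible, a product argument assigns a side to each real, and from
then on only correct sides may be coded. Three further ideas are taken
from \cite{HoWO}: new reals serve as tags for these codes, an initial
segment of the well-order is frozen at each step, and the parameter-free
pairs are treated by a preliminary transfinite recursion. The
simplification has two sources.

The first is a different coding. In \cite{HoWO}, and likewise in
\cite{HoPiSide,HoGlobal}, a real is written into generic branches through
Suslin trees, on an area selected by a Cohen subset of $\omega_1$. The
result is localized by David's trick \cite{David} and then coded almost
disjointly \cite{JensenSolovay}. We instead attach to each real $w$ a
family of $\aleph_1$ functions in $\omega^\omega$, and code $w$ by making
this family bounded. Boundedness is visibly $\Sigma^1_3$, and one
$\Delta$-system argument excludes unwanted codes (Lemma~\ref{lem:exact}).
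No preparatory forcing is needed, and iterations never have to be
reconstructed in inner models or moved to other coding areas.

The second concerns the allowable forcings. In \cite{HoWO} they are
defined step by step, by a recursion over all intermediate generic
extensions, and closure under products is proved by a simultaneous
induction with the invariance of the sides. We stay in $L$ and check the
codes of an iteration only at its end. All that matters is then a covering
property: an iteration which is a union of allowable subiterations is
allowable (Definition~\ref{def:allowable}). This property survives each
new requirement for trivial reasons. It gives amalgams and limits, and it
lets us add all witnesses for the parameter-free pairs in a single step.

The tools have well-known antecedents. Strongly Luzin sets were used by
Todorcevic in partition theory, see \cite{KRS}. Our forcing is a
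restriction of Hechler's \cite{Hechler}; for bounding parts of a family of
Cohen reals while the whole stays unbounded, compare \cite{BL}. The use of
sufficiently generic families to exclude unwanted codes goes back to
\cite{JensenSolovay,Harrington}. Lemma~\ref{lem:closed} is of a kind
familiar from iterations of definable ccc forcings \cite{JudahShelah}.
Our treatment of tags was also guided by the Miller--Soskova construction
of a $\la\text{self}\ra$-PA enumeration oracle, see \cite{GKMS}. The proof
of Theorem~\ref{thm:main} quotes no result from any of these papers. It
uses only textbook facts about $L$ and forcing \cite{Jech}.

\subsection*{Organization}

Section~\ref{sec:coding} contains the coding. Section~\ref{sec:allowable}
introduces stages and allowable classes and finds the separating sets. The
iteration is defined in Section~\ref{sec:iteration}, and its properties
are verified in Section~\ref{sec:verification}.
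Section~\ref{sec:questions} records two questions.

\subsection*{Notation}

We work in $L$ and fix an uncountable regular cardinal $\kappa$. Let
$\R:=2^\omega$. The constant real with value $0$ is $\mathbf 0$, the
characteristic function of $\{n\}$ is $\chi_n$, and $x\oplus y$ is the
recursive join. For $c,x\in\R$ and $j<2$ put
\[
\la c,x,j\ra:=(1,j)^\frown(c\oplus x),
\]
and call $c$ the \emph{tag} of this real. Note that $\mathbf 0$ has no tag.
Eventual domination in $\omega^\omega$ is denoted by $\leq^*$. Stronger
conditions are smaller, and we drop the dot from a name to denote its
value.

By Shoenfield's theorem, $\Pi^1_2$ statements are absolute between forcing
extensions $M\subseteq N$ of $L$. So a $\Sigma^1_3$ statement passes upward
from $M$ to $N$, and it passes downward as soon as $M$ contains its
parameters and a witness.

\section{The coding}\label{sec:coding}

\subsection{A strongly Luzin set}

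Let $\X$ be the space of all functions $f\colon2^{<\omega}\to\omega$, with
the product topology. It is a recursive copy of the Baire space.

\begin{lemma}\label{lem:luzin}
There is a set $\F=\{f_\alpha:\alpha<\omega_1\}$ of pairwise distinct
elements of $\X$ such that:
\begin{enumerate}[label=(\alph*)]
\item one parameter-free $\Sigma^1_2$ formula defines $\F$ in all ccc
extensions of $L$;
\item in $L$, for $k\geq1$, every uncountable set of injective $k$-tuples
from $\F$ with pairwise disjoint ranges is dense in some nonempty open
subset of $\X^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_\alpha$ be the first level of $L$ which satisfies $\ZFCm$ ($\ZFC$
without the power set axiom) and contains $(f_\beta:\beta<\alpha)$. It is
countable. Let $f_\alpha$ be the $<_L$-least element of $\X$ which is Cohen
generic over $M_\alpha$.

(a) A level $L_\delta\models\ZFCm$ is an initial segment of $<_L$ and
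computes this recursion correctly as far as it can carry it out. So
$f\in\F$ iff some countable $L_\delta\models\ZFCm$ satisfies ``$f$ is a
term of a sequence which obeys the recursion''. This is $\Sigma^1_2$.

(b) If $\beta<\gamma$, then $M_\beta\subseteq M_\gamma$ and
$f_\beta\in M_\gamma$. By the product lemma, every injective $k$-tuple from
$\{f_\beta:\beta\geq\alpha\}$ is therefore Cohen generic over $M_\alpha$.
If $Z\subseteq\X^k$ is nowhere dense, its closure is coded in some
$M_\alpha$. Then every injective tuple from $\F$ in $Z$ has an entry in the
countable set $\{f_\beta:\beta<\alpha\}$, so $Z$ does not contain
uncountably many such tuples with disjoint ranges.
\end{proof}

\subsection{The decoding formula and the coding forcings}

For $f\in\X$ and $w\in\R$ define $f^w\in\omega^\omega$ by
$f^w(n):=f(w\res n)$. Put
\[
\Phi(w)\quad:\Longleftrightarrow\quad
\exists r\in\omega^\omega\ \forall f\in\F\ (f^w\leq^*r).
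\]
By Lemma~\ref{lem:luzin}(a), $\Phi$ is $\Sigma^1_3$ without parameters.

\begin{definition}
Let $C:=\omega^{<\omega}\times[\F]^{<\omega}$. For $w\in\R$, the forcing
$\Code(w)$ is the set $C$, where $(\sigma',E')\leq_w(\sigma,E)$ iff
$\sigma\subseteq\sigma'$, $E\subseteq E'$ and
\[
\sigma'(n)\geq f(w\res n)\qquad
\text{whenever }f\in E\text{ and }|\sigma|\leq n<|\sigma'|.
\]
We call $\sigma$ the \emph{stem} and $E$ the \emph{side condition} of
$(\sigma,E)$.
\end{definition}

Conditions with a common stem form a centered set. The union of the stems
in a generic filter is a new element of $\omega^\omega$, and it witnesses
$\Phi(w)$.

\subsection{Coding iterations}

For $I\subseteq\kappa$ let $\Fn(I)$ be the set of finite partial functions
from $I$ to $C$. A \emph{real name over $I$} is a countable set
$\tau\subseteq\omega\times\Fn(I)$. Its value under a filter $G$ is the
characteristic function of $\{n:\exists p\in G\ (n,p)\in\tau\}$.

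\begin{definition}
A \emph{coding iteration} consists of a set $I\subseteq\kappa$, an
arbitrary well-order of $I$, and, for each $i\in I$, a real name $\dot w_i$
over the set $I_{<i}$ of predecessors of $i$ in this well-order. Its
forcing $\PP_I$ is the set $\Fn(I)$, ordered by recursion: $q\leq p$ iff
$\dom p\subseteq\dom q$ and, for each $i\in\dom p$,
\begin{equation}\label{eq:order}
q\res I_{<i}\ \forces_{\PP_{I_{<i}}}\ q(i)\leq_{\dot w_i}p(i).
\end{equation}
The reals $w_i$ are the \emph{coded reals}. A set $J\subseteq I$ is
\emph{closed} if $\dot w_i$ is a real name over $J$ for all $i\in J$.
\end{definition}

Thus $\PP_I$ is the finite support iteration of the forcings $\Code(w_i)$,
restricted to the dense set of conditions whose coordinates are decided.
It is ccc, so every name for a real is equivalent to a real name over $I$.
A closed set, with the induced order and the same names, is again a coding
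iteration. Initial segments of $I$ are closed, and so are intersections of
closed sets.

\begin{lemma}\label{lem:closed}
Let $J,J_0,J_1\subseteq I$ be closed, and let $G$ be $\PP_I$-generic.
\begin{enumerate}[label=(\alph*)]
\item $\PP_J$ is a suborder of $\PP_I$, and $p\mapsto p\res J$ preserves
the order. If $p\in\PP_I$, $q\in\PP_J$ and $q\leq p\res J$, then
$q\wedge p:=q\cup(p\res(I\setminus J))$ is the greatest lower bound of $q$
and $p$.
\item $G_J:=G\cap\PP_J=\{p\res J:p\in G\}$ is $\PP_J$-generic. A condition
$p\in\PP_I$ forces that a statement about $\PP_J$-names holds in $L[G_J]$
iff $p\res J$ forces this statement in $\PP_J$.
\item Every real in $L[G_{J_0}]\cap L[G_{J_1}]$ lies in
$L[G_{J_0\cap J_1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) says that $\PP_J$ is a complete suborder with projection
$p\mapsto p\res J$, and (b) is the usual consequence of this. We prove (a)
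by induction on the order type of $I$. For $i\in J$, apply (b) to
$J_{<i}\subseteq I_{<i}$. It shows that clause \eqref{eq:order} for $i$
holds of two conditions in $\PP_I$ iff it holds of their restrictions in
$\PP_J$. This gives the first sentence of (a). It also gives the clauses of
$q\wedge p\leq p$ with $i\in J$; the other clauses, and those of
$q\wedge p\leq q$, are trivial. Finally, each clause of $q'\leq q\wedge p$
is a clause of $q'\leq q$ or of $q'\leq p$.

(c) Put $J:=J_0\cap J_1$. Let $\tau_0,\tau_1$ be real names over $J_0,J_1$
with the same value $x$, and let $p\in G$ force $\tau_0=\tau_1$. It
suffices to show
\[
x(n)=j\iff\exists q\in G_J\
\bigl(q\leq p\res J\text{ and }q\wedge p\forces\tau_1(n)=j\bigr).
\]
From right to left, note that $q\wedge p\in G$. Conversely, take
$q_0\in G_{J_0}$ below $p\res J_0$ which forces $\tau_0(n)=j$, and put
$q:=q_0\res J$. Then $q_0\wedge p$ forces $\tau_1(n)=j$. By (b) so does
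$q\wedge p$, which has the same restriction to $J_1$.
\end{proof}

We now show that there are no unwanted codes. The point is that a node of
$w$ which lies on none of finitely many coded reals is invisible to the
corresponding forcings.

\begin{lemma}\label{lem:exact}
If $I$ is a coding iteration, then $\PP_I$ forces
$\{w\in\R:\Phi(w)\}=\{w_i:i\in I\}$.
\end{lemma}

\begin{proof}
The generic function added at $i$ witnesses $\Phi(w_i)$. For the converse,
suppose that $p$ forces that $\dot w$ differs from every $\dot w_i$ and
that $\dot r$ witnesses $\Phi(\dot w)$. For $\alpha<\omega_1$ choose
$p_\alpha\leq p$ and $m_\alpha<\omega$ with
\begin{equation}\label{eq:bound}
p_\alpha\forces\forall n\geq m_\alpha\
\bigl(f_\alpha(\dot w\res n)\leq\dot r(n)\bigr).
\end{equation}
Let $E_\alpha$ consist of $f_\alpha$ and the members of the side conditions
of $p_\alpha$. By the $\Delta$-system lemma and counting, there is an
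uncountable $Z\subseteq\omega_1$ such that, for $\alpha,\beta\in Z$:
\begin{itemize}
\item $m_\alpha$ has a fixed value $m$, and the sets $\dom p_\alpha$ form a
$\Delta$-system with root $a$;
\item the sets $E_\alpha$ form a $\Delta$-system with root $E$, and
$E_\alpha\setminus E$ is enumerated by an injective tuple
$g^\alpha=(g^\alpha_0,\dots,g^\alpha_{k-1})$ of fixed length, with
$g^\alpha_0=f_\alpha$;
\item $p_\beta\res a$ results from $p_\alpha\res a$ by replacing each
$g^\alpha_h$ with $g^\beta_h$.
\end{itemize}
By Lemma~\ref{lem:luzin}(b), $\{g^\alpha:\alpha\in Z\}$ is dense in a
nonempty open set $U\subseteq\X^k$. Fix $\alpha\in Z$ with $g^\alpha\in U$.
Increase $m$ so that $U$ contains every tuple which agrees with $g^\alpha$
on $2^{<m}$.

As $a$ is finite, there are $q\leq p_\alpha$, $n\geq m$, $v\in2^n$ and
$\ell<\omega$ such that
\[
q\forces\ \dot w\res n=v,\quad\dot r(n)=\ell,\quad
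\dot w_i\res n\neq v\ \text{ for all }i\in a.
\]
Let $N>n$ exceed the lengths of all stems in $q$. Consider the tuples
$g\in\X^k$ which have $g_0(v)=\ell+1$ and, apart from this one value, agree
with $g^\alpha$ on $2^{<N}$. They form a nonempty open subset of $U$, which
therefore contains $g^\beta$ for infinitely many $\beta\in Z$. Choose such
a $\beta$ with $\dom p_\beta\cap\dom q=a$.

Extend $q$ to $q'$ by copying $p_\beta$ on $\dom p_\beta\setminus a$ and,
for $i\in a$, adding the side condition of $p_\beta(i)$ to that of $q(i)$.
No stem of $q$ is changed, so $q'\leq q$. We claim that $q'\leq p_\beta$.
Only the clauses for $i\in a$ need to be checked. For such $i$, the
condition $q\res I_{<i}$ forces
\[
q(i)\leq_{\dot w_i}p_\alpha(i)\quad\text{and}\quad\dot w_i\res n\neq v.
\]
The second statement implies that
$g^\alpha_h(\dot w_i\res n')=g^\beta_h(\dot w_i\res n')$ for all $h<k$ and
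$n'<N$. So $p_\beta(i)$ makes the same demands on the stem of $q(i)$ as
$p_\alpha(i)$ does. Hence $q\res I_{<i}$, and with it $q'\res I_{<i}$,
forces $q'(i)\leq_{\dot w_i}p_\beta(i)$. This proves the claim.

By \eqref{eq:bound} for $\beta$, the condition $q'$ now forces
$\ell+1=f_\beta(v)\leq\dot r(n)=\ell$, a contradiction.
\end{proof}

\section{Stages and allowable classes}\label{sec:allowable}

\subsection{Stages and amalgamation}

\begin{definition}
A \emph{stage} $s$ is a coding iteration $I_s$ of size less than $\kappa$
together with a name $\dot\prec_s$ for a well-order of the reals of its
extension. We write $\PP_s$ for its forcing, $G_s$ for the generic filter,
and $\R_s$ for the set of reals of $L[G_s]$.
\begin{enumerate}[label=(\roman*)]
\item $s\sqsubseteq t$ ($s$ is a \emph{substage} of $t$) if the iteration
of $s$ is the restriction of that of $t$ to a closed set, and $\PP_t$
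forces ${\prec_s}\subseteq{\prec_t}$.
\item $s\unlhd t$ ($t$ \emph{end-extends} $s$) if, in addition, $I_s$ is an
initial segment of $I_t$, and $\PP_t$ forces that $\R_s$ is an initial
segment of $\prec_t$.
\end{enumerate}
The \emph{empty stage} $o$ has $I_o=\varnothing$ and orders the reals by
$<_L$.
\end{definition}

Both relations are reflexive and transitive. We take the names
$\dot\prec_s$ from $H(\kappa^+)$, so that the stages form a set. A
permutation $\pi$ of $\kappa$ acts on conditions, names and stages by
renaming indices. This action preserves $\sqsubseteq$, $\unlhd$ and the
forcing relation. If $\pi$ fixes $I_s$ pointwise, then it fixes $s$ and all
$\PP_s$-names.

\begin{lemma}\label{lem:union}
In each of the following cases there is a stage $u$ as indicated whose
index set is the union of the index sets of the given stages.
\begin{enumerate}[label=(\alph*)]
\item If $b\unlhd t_0,t_1$ and $s\sqsubseteq t_0,t_1$, and
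$I_{t_0}\cap I_{t_1}=I_s$, we can have $b\unlhd u$ and
$t_0,t_1\sqsubseteq u$.
\item If $(t_\xi:\xi<\lambda)$ is $\unlhd$-increasing and
$0<\lambda<\kappa$, we can have $t_\xi\unlhd u$ for all $\xi$.
\item If $(t_\xi:\xi<\omega)$ are end-extensions of $o$ with pairwise
disjoint index sets, we can have $o\unlhd u$ and $t_\xi\sqsubseteq u$ for
all $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We keep the given names $\dot w_i$. In each case one recipe for merging
well-orders is applied twice. It is first applied to the indices, which
defines $\PP_u$. It is then applied to the reals in the $\PP_u$-extension,
where the reals belonging to none of the given stages are put on top in any
well-order. The maximum principle yields $\dot\prec_u$.

(a) Let $<_0,<_1$ be well-orders of sets $X_0,X_1$ which agree on
$X_0\cap X_1$ and have a common initial segment $B$. We claim that
${<_0}\cup{<_1}$ is well-founded. In an infinite descending sequence, the
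two steps adjacent to a term outside $X_0\cap X_1$ use the same order. So
either a tail of the sequence descends in one of the two orders, or
infinitely many terms lie in $X_0\cap X_1$ and, by transitivity, descend in
the common order. Both are impossible. Extend ${<_0}\cup{<_1}$ to a
well-order by comparing ranks and breaking ties, and then move $B$ to the
front. The result still extends $<_0$ and $<_1$. Use this recipe with
$B=I_b$ and with $B=\R_b$. The second use is legitimate because
$\R_{t_0}\cap\R_{t_1}=\R_s$ by Lemma~\ref{lem:closed}(c).

(b), (c) Order points first by the least $\xi$ such that they belong to
$t_\xi$, and then by the order of $t_\xi$. In (b) this is the union of a
chain of end-extensions. In (c), by Lemma~\ref{lem:closed}(c), two of the
sets $\R_{t_\xi}$ meet only in their common initial segment $\R_o$, so the
result extends every $\prec_{t_\xi}$ and begins with $\R_o$.
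\end{proof}

\subsection{Allowable classes and requirements}

An allowable class collects the possible futures of the part $b$ of the
iteration which has already been built.

\begin{definition}\label{def:allowable}
A set $\K$ of stages is an \emph{allowable class with base $b$} if:
\begin{enumerate}[label=(A\arabic*)]
\item $b\in\K$, and $b\unlhd t$ for all $t\in\K$;
\item $\K$ is closed under the permutations of $\kappa$ which fix $I_b$
pointwise;
\item if $b\unlhd u$, and every $i\in I_u$ lies in $I_t$ for some
$t\sqsubseteq u$ with $t\in\K$, then $u\in\K$.
\end{enumerate}
\end{definition}

For example, the set of all end-extensions of $o$ is allowable with base
$o$.

\begin{definition}
Let $\K$ be allowable with base $b$. A \emph{coherent family} $S$ on $\K$
assigns to each $t\in\K$ a $\PP_t$-name $\dot S_t$ for a subset of $\R_t$,
such that:
\begin{enumerate}[label=(C\arabic*)]
\item if $s\sqsubseteq t$ are in $\K$, then $\PP_t$ forces
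$S_s=S_t\cap\R_s$;
\item if $\pi$ fixes $I_b$ pointwise, then $\PP_{\pi t}$ forces
$\dot S_{\pi t}=\pi\dot S_t$.
\end{enumerate}
A \emph{requirement} on $\K$ is a pair $(\dot c,S)$, where $S$ is a
coherent family on $\K$ and $\dot c$ is a real name over $I_b$ which is
\emph{fresh}: $\PP_b$ forces that no $w_i$, $i\in I_b$, has tag $c$.

For such a requirement and $t\in\K$, a real in $\R_t$ is \emph{false at
$t$} if it is $\la c,x,1\ra$ with $x\notin S_t$, or $\la c,x,0\ra$ with
$x\in S_t$. To \emph{impose} the requirement is to pass from $\K$ to
\[
\K[\dot c,S]:=\{t\in\K:\PP_t\text{ forces that no }w_i,\ i\in I_t,
\text{ is false at }t\}.
\]
\end{definition}

By (C1), whenever $s\sqsubseteq t$ are in $\K$, the forcing $\PP_t$ forces:
\begin{equation}\label{eq:false}
\text{a real in $\R_s$ is false at $s$ iff it is false at $t$.}
\end{equation}

\begin{lemma}\label{lem:operations}
Let $\K$ be allowable with base $b$.
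\begin{enumerate}[label=(\alph*)]
\item For $t\in\K$, the class $\K/t:=\{u\in\K:t\unlhd u\}$ is allowable
with base $t$.
\item The intersection of a nonempty family of allowable classes with base
$b$ is allowable with base $b$.
\item If $(\dot c,S)$ is a requirement on $\K$, then $\K[\dot c,S]$ is
allowable with base $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are immediate from the definition. In (c), freshness
gives (A1). Clause (A2) follows from (C2), since the permutations in
question fix $\dot c$. For (A3), let $u\unrhd b$ be covered by substages in
$\K[\dot c,S]$. Then $u\in\K$. Each real coded by $u$ is coded by one of
these substages, so it is not false there, and by \eqref{eq:false} it is
not false at $u$.
\end{proof}

\subsection{Separating families}

Enumerate recursively all pairs $(\varphi^n_0,\varphi^n_1)$ of $\Sigma^1_3$
formulas in two real variables. If $y$ consists of $n$ zeros, then a one,
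and then the real $z$, put $A_j(y):=\{x:\varphi^n_j(x,z)\}$ for $j<2$. Put
$A_0(\mathbf 0)=A_1(\mathbf 0):=\varnothing$. Using a universal formula, we
regard ``$x\in A_j(y)$'' as a $\Sigma^1_3$ statement. Every pair of
$\Sig^1_3$ sets is $(A_0(y),A_1(y))$ for some $y$, and for a lightface pair
we can take $y$ to be some $\chi_n$.

Let $\K$ be allowable with base $b$, and let $\dot y$ be a real name over
$I_b$. We say that $\K$ \emph{keeps $\dot y$ disjoint} if $\PP_t$ forces
$A_0(y)\cap A_1(y)=\varnothing$ for every $t\in\K$.

\begin{proposition}\label{prop:family}
If $\K$ keeps $\dot y$ disjoint, then there is a coherent family $S$ on
$\K$ such that, for all $s\in\K$, the forcing $\PP_s$ forces that $S_s$
separates $A_0(y)$ from $A_1(y)$.
\end{proposition}

We call such an $S$ a \emph{separating family} for $\dot y$.

\begin{proof}
Let $s\in\K$ and work in $L[G_s]$. A \emph{witness for $x$ over $s$} is a
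triple $(t,p,\tau)$ such that $s\sqsubseteq t\in\K$, $p\in\PP_t$, $\tau$ is
a real name over $I_s$ with value $x$, and
\[
p\res I_s\in G_s,\qquad p\forces_{\PP_t}\tau\in A_0(\dot y).
\]
Here the forcing relation is that of $L$. Let $S_s$ be the set of reals
which have a witness over $s$. Clause (C2) holds because the permutations
fixing $I_b$ pointwise preserve $\K$ and $\dot y$.

A witness $(t,p,\tau)$ can be \emph{strengthened} so that $p\res I_s$
forces any given statement which is true in $L[G_s]$: take $q\in G_s$ below
$p\res I_s$ which forces the statement, and replace $p$ with $q\wedge p$.
In particular, we can exchange $\tau$ for any other real name over $I_s$
with value $x$.

\emph{Separation.} If $x\in A_0(y)$ in $L[G_s]$, then $x$ has a witness
with $t=s$. Suppose that $x\in A_1(y)$ in $L[G_s]$ and that $x$ has a
witness $(t,p,\tau)$. Strengthen it so that $p\res I_s$ forces
$\tau\in A_1(\dot y)$ in $\PP_s$. By upward absoluteness, $p$ forces
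$\tau\in A_0(\dot y)\cap A_1(\dot y)$ in $\PP_t$, contrary to the
hypothesis.

\emph{Clause} (C1). Let $s\sqsubseteq s'$ be in $\K$, work in $L[G_{s'}]$,
and let $x\in\R_s$. If $x$ has a witness over $s'$, then it has one in
which $\tau$ is a real name over $I_s$, and this is also a witness over
$s$.

Conversely, let $(t,p,\tau)$ be a witness for $x$ over $s$. Index sets have
size less than $\kappa$, so by (A2) we may rename the indices in
$I_t\setminus I_s$ and assume that $I_t\cap I_{s'}=I_s$.
Lemma~\ref{lem:union}(a) gives $u\unrhd b$ with $t,s'\sqsubseteq u$ and
$I_u=I_t\cup I_{s'}$. By (A3), $u\in\K$. We have
$p\res I_{s'}=p\res I_s\in G_{s'}$, and $p$ forces $\tau\in A_0(\dot y)$ in
$\PP_u$ by upward absoluteness. So $(u,p,\tau)$ is a witness for $x$ over
$s'$.
\end{proof}

\section{The final iteration}\label{sec:iteration}

We define a decreasing sequence $(\K_\zeta:\zeta<\kappa)$ of allowable
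classes. By (A1), their bases $b_\zeta$ will be $\unlhd$-increasing. All
classes formed below are allowable by Lemma~\ref{lem:operations}.

\subsection{The initial class}\label{subsec:initial}

Start with the class of all end-extensions of $o$. As long as the base is
$o$, which codes nothing, every tag in $L$ is fresh.

\paragraph{The well-order.}
The sets $\{x\oplus x':x\prec_tx'\}$ form a coherent family. Impose it with
the tag $\mathbf 0$.

\paragraph{The parameter-free pairs.}
Repeat the following step, taking intersections at limits. If the current
class keeps $\chi_n$ disjoint for some $n$ which has not yet been treated,
\emph{treat} the least such $n$ by imposing a separating family for
$\chi_n$ with the tag $\chi_n$. After countably many steps we reach a class
$\K^*$ with base $o$ for which there is no such $n$.

So for each untreated $n$ there are a stage in $\K^*$ and a condition in
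its forcing which forces $A_0(\chi_n)\cap A_1(\chi_n)\neq\varnothing$. By
(A2) we can choose copies $t_{n,k}\in\K^*$ and $p_{n,k}$ of this stage and
this condition, for $k<\omega$, such that all the sets $I_{t_{n,k}}$ are
pairwise disjoint. Merge all the $t_{n,k}$ into one stage $b_0$ by
Lemma~\ref{lem:union}(c). Then $b_0\in\K^*$ by (A3), and we put
$\K_0:=\K^*/b_0$.

\begin{lemma}\label{lem:untreated}
If $n$ is untreated, then $\PP_{b_0}$ forces
$A_0(\chi_n)\cap A_1(\chi_n)\neq\varnothing$.
\end{lemma}

\begin{proof}
Given $p\in\PP_{b_0}$, choose $k$ with $\dom p\cap I_{t_{n,k}}=\varnothing$.
Then $p\cup p_{n,k}$ extends both $p$ and $p_{n,k}$, and it forces the
statement by upward absoluteness.
\end{proof}

\subsection{The recursion}

There are $\kappa^{\aleph_0}=\kappa$ real names over $\kappa$. Fix a list
$(\tau_\zeta:\zeta<\kappa)$ in which each of them occurs unboundedly often.

\paragraph{Successors.}
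Suppose that $\K_\zeta$ and $b_\zeta$ are defined. Let $\dot y:=\tau_\zeta$
if this is a real name over $I_{b_\zeta}$, and let $\dot y$ name
$\mathbf 0$ otherwise. We first try to code $y$, and then deal with the
pair $(A_0(y),A_1(y))$.

\emph{Step 1: Coding.} Choose a real name $\dot w$ over $I_{b_\zeta}$ such
that $\PP_{b_\zeta}$ forces
\[
w=\begin{cases}
\mathbf 0,&\text{if $y$ is false at $b_\zeta$ for some requirement imposed
so far},\\
y,&\text{otherwise}.
\end{cases}
\]
Form a stage $s\unrhd b_\zeta$ by appending one new index, with the name
$\dot w$, and putting the new reals on top of $\prec_{b_\zeta}$.

We claim that $s\in\K_\zeta$. If not, consider the first class in the
construction, including Subsection~\ref{subsec:initial}, which omits $s$.
Since $s$ end-extends all bases used so far, this class arises by imposing
a requirement, so it is some $\K[\dot c,S]$ with $s\in\K$. It contains
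$b_\zeta$. By this and the choice of $\dot w$, the reals coded by $s$ lie
in $\R_{b_\zeta}$ and are not false at $b_\zeta$ for $(\dot c,S)$. By
\eqref{eq:false} they are not false at $s$. So $s\in\K[\dot c,S]$, a
contradiction.

\emph{Step 2: Intersecting or separating.}
\begin{enumerate}[label=(\alph*)]
\item If $\K_\zeta/s$ does not keep $\dot y$ disjoint, choose
$b_{\zeta+1}\in\K_\zeta/s$ such that some condition of $\PP_{b_{\zeta+1}}$
forces $A_0(y)\cap A_1(y)\neq\varnothing$. Put
$\K_{\zeta+1}:=\K_\zeta/b_{\zeta+1}$.
\item Otherwise let $S$ be a separating family for $\dot y$ on
$\K_\zeta/s$. Since $\Code(w)$ adds a real, there is a real name $\dot c$
over $I_s$ which is forced to lie outside $\R_{b_\zeta}$. It is fresh,
because the reals coded by $s$, and hence their tags, lie in
$\R_{b_\zeta}$. Put $b_{\zeta+1}:=s$ and
$\K_{\zeta+1}:=(\K_\zeta/s)[\dot c,S]$.
\end{enumerate}
In case (b), the tags of all earlier requirements lie in $\R_{b_\zeta}$.
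Hence distinct requirements are forced to have distinct tags.

\paragraph{Limits.}
For limit $\lambda<\kappa$, obtain $b_\lambda$ from
$(b_\zeta:\zeta<\lambda)$ by Lemma~\ref{lem:union}(b). For each
$\zeta<\lambda$ it is covered by the stages $b_\xi\in\K_\zeta$,
$\zeta\leq\xi<\lambda$, so $b_\lambda\in\K_\zeta$ by (A3). Put
$\K_\lambda:=\bigcap_{\zeta<\lambda}(\K_\zeta/b_\lambda)$.

\medskip
This completes the recursion. Let $I$ be the union of the coding iterations
$I_{b_\zeta}$, $\zeta<\kappa$, and let $\PP:=\PP_I$.

\section{Verification}\label{sec:verification}

Let $G$ be $\PP$-generic over $L$. Real names are countable and $\kappa$ is
regular and uncountable. So every real name over $I$ is a real name over
some $I_{b_\zeta}$, and it is used as $\dot y$ at some successor step. In
particular, every real of $L[G]$ lies in some $\R_{b_\zeta}$.

Let $(\dot c,S)$ be a requirement imposed during the construction, say on
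the class $\K$. For all large $\zeta$ we have $b_\zeta\in\K[\dot c,S]$. Let
$S_\infty$ be the union of the sets $S_{b_\zeta}$ with $b_\zeta\in\K$. By
(C1),
\begin{equation}\label{eq:limit}
S_\infty\cap\R_{b_\zeta}=S_{b_\zeta}\qquad\text{whenever }b_\zeta\in\K.
\end{equation}

\begin{lemma}\label{lem:definable}
In $L[G]$, for every imposed requirement $(\dot c,S)$ and every real $x$,
\[
x\in S_\infty\iff\Phi(\la c,x,1\ra)\iff\neg\Phi(\la c,x,0\ra).
\]
So $S_\infty$ is $\Delta^1_3(c)$, and it is lightface $\Delta^1_3$ if $c$
is recursive.
\end{lemma}

\begin{proof}
Let $j:=1$ if $x\in S_\infty$, and $j:=0$ otherwise. By
Lemma~\ref{lem:exact}, we have to show that $\la c,x,j\ra$ is coded by $I$
and that $\la c,x,1-j\ra$ is not.

For all large $\zeta$, the real $\la c,x,1-j\ra$ is false at $b_\zeta$ by
\eqref{eq:limit}, so $b_\zeta$ does not code it. Hence $I$ does not code
it.

Now consider a step $\zeta$ at which $\dot y$ has the value $\la c,x,j\ra$.
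This real is not false at $b_\zeta$ for any requirement imposed before that
step. For $(\dot c,S)$ this follows from \eqref{eq:limit}, and all other
requirements have different tags. So it is coded in Step~1.
\end{proof}

\subsection{Separation}

\begin{lemma}\label{lem:separates}
If a separating family $S$ for $\dot y$ was imposed, then $S_\infty$
separates $A_0(y)$ from $A_1(y)$ in $L[G]$.
\end{lemma}

\begin{proof}
If $x\in A_j(y)$ in $L[G]$, then by Shoenfield's theorem this holds in
$L[G_{b_\zeta}]$ for all large $\zeta$. There $S_{b_\zeta}$ separates the
two sets, and \eqref{eq:limit} applies.
\end{proof}

\begin{proposition}\label{prop:boldface}
Boldface $\Sig^1_3$-separation holds in $L[G]$.
\end{proposition}

\begin{proof}
Let $A_0(y)$ and $A_1(y)$ be disjoint in $L[G]$, and let $\tau$ be a name
for $y$. Take a real name $\dot y$ over $I$ which is forced to equal $\tau$
if $A_0(\tau)\cap A_1(\tau)=\varnothing$, and to equal $\mathbf 0$
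otherwise. Then $\dot y$ has the value $y$, and every condition of $\PP$
forces $A_0(\dot y)\cap A_1(\dot y)=\varnothing$.

Consider a step at which this name is used. In case (a) of Step~2, some
condition would force the two sets to intersect, and by upward absoluteness
it would do so in $\PP$ as well. So case (b) occurs, and a separating
family for $\dot y$ is imposed. Lemmas~\ref{lem:definable}
and~\ref{lem:separates} yield a $\Del^1_3$ separating set.
\end{proof}

\begin{proposition}\label{prop:lightface}
Lightface $\Sigma^1_3$-separation holds in $L[G]$.
\end{proposition}

\begin{proof}
Let $A_0(\chi_n)$ and $A_1(\chi_n)$ be disjoint in $L[G]$. By
Lemma~\ref{lem:untreated} and upward absoluteness, $n$ was treated. So a
separating family for $\chi_n$ was imposed with the recursive tag $\chi_n$.
Lemmas~\ref{lem:definable} and~\ref{lem:separates} yield a lightface
$\Delta^1_3$ separating set.
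\end{proof}

\subsection{The well-order}

\begin{proposition}\label{prop:wellorder}
In $L[G]$, the relation ${\prec}:=\bigcup_{\zeta<\kappa}{\prec_{b_\zeta}}$
is a lightface $\Delta^1_3$ well-order of $\R$.
\end{proposition}

\begin{proof}
It is the union of a chain of well-orders under end-extension, and its
field is $\R$. For the first requirement of
Subsection~\ref{subsec:initial} we have $x\prec x'$ iff
$x\oplus x'\in S_\infty$. The tag of this requirement is $\mathbf 0$, so
Lemma~\ref{lem:definable} applies.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The forcing $\PP$ is ccc. There are only $\kappa$ real names over $I$, and
each of the $\kappa$ successor steps adds a real, so $2^{\aleph_0}=\kappa$
in $L[G]$. Clauses (2), (3) and (4) are Propositions~\ref{prop:boldface},
\ref{prop:lightface} and~\ref{prop:wellorder}.
\end{proof}

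\begin{proof}[Proof of Corollary~\ref{cor:main}]
We argue as in \cite{HoWO}. By \cite[Theorem~2.1]{HoPiSide}, $\ZFC$ proves
that a $\Del^1_3$ well-order of $\R$ refutes $\Pil^1_3$-reduction, and
hence also $\Pil^1_3$-uniformization. A good $\Del^1_3$ well-order implies
$\Sig^1_3$-reduction \cite{Addison}, which is incompatible with
$\Sig^1_3$-separation \cite[4B.12]{Moschovakis}.
\end{proof}

\section{Questions}\label{sec:questions}

As in \cite{HoWO}, the set which separates a pair with parameter $y$ is in
general defined from a tag that is added later than $y$. So the following
question remains. Without the well-order, the answer is positive by
\cite{HoGlobal}.

\begin{question}[Hoffelner \cite{HoWO}]
Can $\Sigma^1_3(y)$-separation hold for all reals $y$ in a model with a
$\Delta^1_3$ well-order of the reals?
\end{question}

For every real $w$ which is not coded, $\{f^w:f\in\F\}$ is an unbounded
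family of size $\aleph_1$. Our coding therefore works only when the
bounding number $\mathfrak b$ is $\aleph_1$.

\begin{question}
Are clauses (2)--(4) of Theorem~\ref{thm:main} consistent with
$\mathfrak b>\aleph_1$?
\end{question}

\section*{Use of AI}

The arguments and the text of this paper were produced by the AI system
Claude (Anthropic), starting from \cite{HoWO}. They have not been refereed
or formally verified.

\begin{thebibliography}{99}

\bibitem{Addison}
J.~W. Addison, \emph{Some consequences of the axiom of constructibility},
Fund. Math. 46 (1959), 337--357.

\bibitem{BL}
J.~Brendle and T.~LaBerge, \emph{Forcing tightness in products of fans},
arXiv:math/9407206.

\bibitem{David}
R.~David, \emph{A very absolute $\Pi^1_2$ real singleton}, Ann. Math. Logic
23 (1982), 101--120.

\bibitem{GKMS}
J.~L. Goh, I.~Sh. Kalimullin, J.~S. Miller and M.~I. Soskova, \emph{PA
relative to an enumeration oracle}, J. Symb. Log. 88 (2023), no.~4.

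\bibitem{Harrington}
L.~Harrington, \emph{Long projective wellorderings}, Ann. Math. Logic 12
(1977), 1--24.

\bibitem{Hechler}
S.~H. Hechler, \emph{On the existence of certain cofinal subsets of
${}^\omega\omega$}, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. 13,
Part~II, Amer. Math. Soc., 1974, 155--173.

\bibitem{HoSep}
S.~Hoffelner, \emph{Forcing the $\Sigma^1_3$-separation property},
arXiv:1912.11811.

\bibitem{HoFailRed}
S.~Hoffelner, \emph{A failure of $\Pi^1_{n+3}$-reduction in the presence of
$\Sigma^1_{n+3}$-separation}, arXiv:2312.02540.

\bibitem{HoWO}
S.~Hoffelner, \emph{Forcing $\Sigma^1_3$-separation and a $\Delta^1_3$
well-order}, arXiv:2506.21778. Also listed as \emph{A universe with a
$\Delta^1_3$-definable well-order of the reals, $\CH$ and
$\Sigma^1_3$-separation}.

\bibitem{HoPiSide}
S.~Hoffelner, \emph{On a local variant of the 12th Delfino problem -- the
$\Pi$-side}, arXiv:2606.13210, version of 24 November 2026.

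\bibitem{HoGlobal}
S.~Hoffelner, \emph{Global $\Sigma$-separation and fixed-level
$\Pi$-uniformization in forcing extensions of $L$}, arXiv:2611.37334.

\bibitem{JudahShelah}
J.~Ihoda (H.~Judah) and S.~Shelah, \emph{Souslin forcing}, J. Symb. Log. 53
(1988), 1188--1207.

\bibitem{Jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{JensenSolovay}
R.~B. Jensen and R.~M. Solovay, \emph{Some applications of almost disjoint
sets}, in: Mathematical Logic and Foundations of Set Theory, North-Holland,
1970, 84--104.

\bibitem{KL}
V.~Kanovei and V.~Lyubetsky, \emph{A model in which the separation
principle holds for a given effective projective Sigma-class},
arXiv:2204.03915.

\bibitem{KRS}
M.~Kojman, A.~Rinot and J.~Stepr\=ans, \emph{Ramsey theory over partitions
III: Strongly Luzin sets and partition relations}, Proc. Amer. Math. Soc.
151 (2023).

\bibitem{Mathias}
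A.~R.~D. Mathias, \emph{Surrealist landscape with figures (a survey of
recent results in set theory)}, Period. Math. Hungar. 10 (1979), 109--175.

\bibitem{Moschovakis}
Y.~N. Moschovakis, \emph{Descriptive Set Theory}, second edition, Amer.
Math. Soc., 2009.

\end{thebibliography}

\end{document}
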